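\documentclass[letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{One strip disproves the converse of the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fortier Bourque showed that a homeomorphism onto a hyperbolic surface $Y$ of finite topology can shorten all closed geodesics by a definite factor without being homotopic to a holomorphic map, provided that $Y$ is not a disk, an annulus, a closed surface or the triply punctured sphere. We give a short proof of this theorem. The domain is obtained by inserting one hyperbolic strip into $Y$ and trimming the ends of the result.
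\end{abstract}

\maketitle

\section{Introduction}

By a \emph{hyperbolic surface} we mean a connected Riemann surface that is covered by the unit disk and has finitely generated fundamental group. Lengths on such a surface $X$ are measured in its Poincar\'e metric, of curvature $-1$, and $\ell_X([\alpha])$ denotes the infimal length in the free homotopy class of a closed curve $\alpha$. Consider three conditions on a homeomorphism $h:X\to Y$ of hyperbolic surfaces:

\begin{enumerate}[(a)]
\item the homotopy class of $h$ contains a holomorphic map;
\item $\ell_Y([h(\alpha)])\leq \ell_X([\alpha])$ for all closed curves $\alpha$;
\item there is an $r\in(0,1)$ with $\ell_Y([h(\alpha)])\leq r\,\ell_X([\alpha])$ for all closed curves $\alpha$.
\end{enumerate}

The Schwarz Lemma gives (a) $\Rightarrow$ (b). For orientation-preserving homeomorphisms between surfaces of finite area, the converse is a theorem of W.~Thurston \cite[Theorem 3.1]{Thurston}. Masumoto \cite{Masumoto} showed that, in infinite area and positive genus, (b) does not guarantee a conformal embedding homotopic to $h$. Fortier Bourque then proved that even (c) does not imply (a) \cite[Theorem 1.6]{FB}.

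\begin{thm}[Fortier Bourque]\label{thm:main}
Suppose that the hyperbolic surface $Y$ is not a disk, an annulus, a closed surface or the triply punctured sphere. Then there is an orientation-preserving homeomorphism $h:X\to Y$ that satisfies \textup{(c)} but not \textup{(a)}, where $X$ is a hyperbolic surface whose ends are all funnels.
\end{thm}

As in \cite{FB}, the punctured disk counts as an annulus. We have added to the statement that $h$ preserves orientation, to make clear that orientation is not the obstruction.

The proof in \cite{FB} first uses Jenkins--Strebel differentials and Ioffe's theorem on slit complements to build a holomorphic immersion not homotopic to a conformal embedding. The domain is then enlarged for as long as a holomorphic map exists, and finally a little more. This last step relies on the continuity of the length of measured laminations over Teichm\"uller space and on Thurston's reduction from closed curves to simple ones. In the space of once-holed tori, Masumoto \cite[Theorem 2]{Masumoto2} later used part of this argument, with Wolpert's inequality for quasiconformal maps, to show that $Y$ itself is the only boundary point of the region (b) at which (a) holds.

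The purpose of this note is to prove Theorem \ref{thm:main} without quadratic differentials, laminations, quasiconformal maps or Teichm\"uller space. The point is that a holomorphic homotopy equivalence which preserves the length of one closed geodesic is an isometry. To violate (b) $\Rightarrow$ (a), it is therefore enough to enlarge $Y$ while leaving one closed geodesic alone. We do this in Section \ref{sec:strip} by inserting a strip. In Section \ref{sec:trim} we trim the ends of the new surface, which turns (b) into (c).

\begin{remark}
The strip construction is due to Thurston \cite[proof of Lemma 3.4]{Thurston}, who used it to change one boundary length of a pair of pants while fixing the other two. It was developed further in \cite{PT,DGK}. The use of the Schwarz Lemma on a compact convex core to get a uniform factor appears in \cite[\S 2.1]{Gendulphe} and in \cite{FB}, and our normal family argument is similar to one in \cite[Lemma 4.1]{FB}. What we add is the observation that a single strip already gives a counterexample to (b) $\Rightarrow$ (a), from which the full theorem follows by restriction. The separate result of \cite{FB} on immersions is neither used nor reproved here.
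\end{remark}

\section{Holomorphic maps and geodesics}

We need two classical theorems of complex analysis \cite[\S\S 2--3]{Milnor}. In both, $X$ and $Y$ are hyperbolic surfaces.

\begin{thm}[Schwarz--Pick]
A holomorphic map $f:X\to Y$ either satisfies $\|d_xf\|<1$ at all points $x\in X$, or is a locally isometric covering map.
\end{thm}

\begin{thm}[Montel]
Let $f_n:X\to Y$ be holomorphic maps. If the points $f_n(x)$ stay in a compact set for some $x\in X$, then a subsequence converges locally uniformly to a holomorphic map $X\to Y$.
\end{thm}

We also use the following textbook facts about a hyperbolic surface of negative Euler characteristic; see \cite[Chapter 10]{Beardon}, \cite[Chapter 1]{Buser} and \cite[\S 1.2]{FM}. Each end is a cusp or a funnel. Call a closed curve \emph{essential} if it is homotopic neither to a point nor into a cusp. An essential curve is homotopic to a unique closed geodesic, which is the shortest curve in its class. All closed geodesics lie in the convex core, and the convex core is compact if there are no cusps. Finally, a properly embedded non-separating line and an essential simple closed curve disjoint from it can be straightened by isotopy to disjoint, properly embedded geodesics. (The geodesic line is taken orthogonal to the boundary of any funnel that it enters.)

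\section{Contractions not homotopic to holomorphic maps}\label{sec:strip}

From now on $Y$ is as in Theorem \ref{thm:main}. We first decide where to put the strip.

\begin{lem}\label{lem:line}
The surface $Y$ contains a properly embedded non-separating geodesic line $a$ and a closed geodesic $\gamma$ disjoint from $a$.
\end{lem}

\begin{proof}
Topologically, $Y$ is a closed surface $\Sigma$ with $k\geq1$ points removed. If $\Sigma$ has positive genus, take two disjoint parallel non-separating simple closed curves on $\Sigma$, the first passing through exactly one removed point and the second through none. If $\Sigma$ is a sphere, then $k\geq3$. In this case, join two of the removed points by an arc in $Y$, and take the boundary of a thin neighborhood of this arc in $\Sigma$. When $k=3$, choose the two points so that the remaining end is a funnel, which is possible since $Y$ is not the triply punctured sphere.

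In each case we have a properly embedded non-separating line in $Y$ and an essential simple closed curve disjoint from it. Straightening them gives $a$ and $\gamma$.
\end{proof}

\begin{prop}\label{prop:strip}
There are a hyperbolic surface $Z$ and a $1$-Lipschitz map $c:Z\to Y$ that is homotopic to an orientation-preserving homeomorphism but not to a holomorphic map.
\end{prop}

\begin{proof}
Consider the strip
\[
S=\{(u,v): u\in\R,\ 0\leq v\leq 1\},\qquad ds^2=du^2+\cosh^2(u)\,dv^2 .
\]
It is the region of the hyperbolic plane between two geodesics at distance $1$, and $u$ is an arclength parameter on both of them. Parametrize $a$ by arclength, cut $Y$ along $a$, and glue in $S$ by attaching $(u,0)$ and $(u,1)$ to the two copies of $a(u)$. As the gluing is by isometries along geodesics, the resulting surface $Z$ has a smooth metric of curvature $-1$. It inherits an orientation from $Y$.

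Define $c:Z\to Y$ by $c(u,v)=a(u)$ on $S$ and by the identity elsewhere. This map is $1$-Lipschitz and proper, so closed bounded subsets of $Z$ are compact and $Z$ is complete. If $N\cong\R\times[-1,1]$ is a closed tubular neighborhood of $a$, then $c^{-1}(N)\cong\R\times[-1,2]$. Rescaling the second factor, instead of collapsing $[0,1]$, gives an orientation-preserving homeomorphism $Z\to Y$ homotopic to $c$. Thus $Z$, with the complex structure given by its metric and orientation, is a hyperbolic surface, and its metric is the Poincar\'e metric.

Next we find a homotopy class that $c$ strictly shortens. Extend the coordinate $v$ to a continuous map $Z\to\R/\mathbb Z$ by setting it equal to $0$ outside $S$. Both on $S$ and off $S$ we have
\[
ds_Z^2\geq c^*ds_Y^2+dv^2 .
\]
Since $a$ does not separate $Y$, some closed curve $\beta$ in $Z$ crosses $S$ exactly once. On any piecewise geodesic curve $\eta$ homotopic to $\beta$, the map $v$ has degree $\pm1$, so that $\int_\eta|dv|\geq1$. The triangle inequality for $\R^2$-valued integrals gives
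\[
\len_Z(\eta)^2\geq\Big(\int_\eta c^*ds_Y\Big)^2+\Big(\int_\eta|dv|\Big)^2\geq\ell_Y([c(\beta)])^2+1 .
\]
Taking the infimum over $\eta$, we get
\begin{equation}\label{eq:longer}
\ell_Z([\beta])>\ell_Y([c(\beta)]).
\end{equation}

Suppose now that $f:Z\to Y$ is holomorphic and homotopic to $c$. The geodesic $\gamma$ misses $a$, so it is also a curve in $Z$, of the same length. Its image $f(\gamma)$ is homotopic to $\gamma$ in $Y$, and is therefore at least as long as $\gamma$. Hence $\|df\|\geq1$ somewhere on $\gamma$, and $f$ is a locally isometric covering by the Schwarz--Pick Theorem. A covering that is surjective on fundamental groups has one sheet, so $f$ is an isometry. This contradicts \eqref{eq:longer}.
\end{proof}

\section{Uniform contraction on large subsurfaces}\label{sec:trim}

Keep $c:Z\to Y$ and $\gamma$ from the previous section. Identify disjoint closed neighborhoods of the ends of $Z$, all missing $\gamma$, with $S^1\times[0,\infty)$. For $n\geq1$, let $X_n$ be the open subset of $Z$ obtained by deleting $S^1\times[n,\infty)$ from each of them. The sets $X_n$ are relatively compact and increase to $Z$, and each inclusion $\iota_n:X_n\to Z$ is homotopic to an orientation-preserving homeomorphism. It follows that $c\circ\iota_n$ is homotopic to an orientation-preserving homeomorphism $h_n:X_n\to Y$. We give $X_n$ its own Poincar\'e metric.

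\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $X=X_n$ and $h=h_n$ work for some $n$.

The holomorphic map $\iota_n$ is not surjective, so $\|d\iota_n\|<1$ everywhere by the Schwarz--Pick Theorem. A non-contractible loop in $X_n$ is non-contractible in $Z$, and the injectivity radius of $Z$ has a positive lower bound on the compact set $\overline{X_n}$. Such loops therefore cannot be arbitrarily short in the metric of $Z$, nor in the larger metric of $X_n$. Thus $X_n$ has no cusps, and all its ends are funnels.

Let $r_n\in(0,1)$ be the maximum of $\|d\iota_n\|$ on the convex core of $X_n$, which is compact. Since $c$ is $1$-Lipschitz, every closed geodesic $\alpha$ of $X_n$ satisfies
\[
\ell_Y([h_n(\alpha)])\leq\len_Y(c(\alpha))\leq\len_Z(\alpha)\leq r_n\,\ell_{X_n}([\alpha]).
\]
Every non-trivial homotopy class in $X_n$ contains a closed geodesic, so $h_n$ satisfies (c) for every $n$.

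Suppose that every $h_n$ is homotopic to a holomorphic map $f_n:X_n\to Y$. The loops $f_n(\gamma)$ are homotopic to the closed geodesic $\gamma\subset Y$, and have length at most $\len_{X_1}(\gamma)$ by the Schwarz--Pick Theorem. They therefore stay within a bounded distance of $\gamma$, because the displacement of a hyperbolic translation tends to infinity with the distance from its axis. By Montel's Theorem on each $X_m$ and a diagonal argument, a subsequence of $(f_n)$ converges locally uniformly to a holomorphic map $f:Z\to Y$.

For large $n$ in this subsequence, the uniform distance between $f$ and $f_n$ on $\overline{X_1}$ is less than the minimum of the injectivity radius of $Y$ on $f(\overline{X_1})$. Moving along shortest geodesics then gives a homotopy from $f\circ\iota_1$ to $f_n|_{X_1}$, which is in turn homotopic to $c\circ\iota_1$. Since $\iota_1$ is a homotopy equivalence, $f$ is homotopic to $c$, contrary to Proposition \ref{prop:strip}. Hence some $h_n$ does not satisfy (a).
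\end{proof}

\end{document}
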